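\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\Seq}{\mathbb{S}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Closed mad families of projections]{Closed mad families of projections and the distortion of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

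\begin{document}

\begin{abstract}
Two projections on a separable Hilbert space are \emph{almost orthogonal} if their product is compact. We show that Mathias' theorem on the non-existence of analytic mad families fails in this setting: there is an infinite maximal almost orthogonal family which is closed in the Polish space of projections of infinite rank. The family is completely separable in a strong sense. It yields a Borel masa of the Calkin algebra which is generated by projections and has no commutative lifting. We also show that every analytic hereditary set of projections has a closed maximal almost orthogonal subfamily. The construction uses the Odell--Schlumprecht solution of the distortion problem.
\end{abstract}

\maketitle

\section{Introduction}

Mathias proved in \cite{M77} that no infinite maximal almost disjoint (mad) family of subsets of $\omega$ is analytic, and T\"ornquist proved in \cite{T18} that Solovay's model has no infinite mad families at all. Smythe asked in \cite{S19} whether the same is true when sets are replaced by subspaces of a countable vector space, and he ruled out analytic families that are \emph{full}. Horowitz--Shelah ruled out all analytic families over $\mathbb{F}_2$ in \cite{HS22}. Yung showed in \cite{Y25} that there are no full mad families over $\mathbb{F}_2$ in the Solovay model obtained from a Mahlo cardinal.

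This paper concerns the question for closed subspaces of Hilbert space. Let $H$ be the complex space $\ell^2(\omega)$, and let $\pi : B(H) \to \Q$ be the quotient map onto the Calkin algebra. Let $\Proj$ be the set of orthogonal projections on $H$ of infinite rank, which is a Polish space in the strong operator topology. A family $\A \subseteq \Proj$ is \emph{almost orthogonal} if $PQ$ is compact for all distinct $P,Q \in \A$. An infinite almost orthogonal family that is maximal under inclusion is a \emph{mad family of projections}. These families play the role in $\Q$ that mad families play in $\mathcal{P}(\omega)/\mathrm{fin}$, and their cardinalities were studied by Wofsey \cite{W08} and Bice \cite{B11}. Smythe's problem takes the following form for them.

\begin{prob}\label{prob:main}
Is there an analytic mad family of projections? Assuming large cardinals, is there one in $\mathbf{L}(\mathbb{R})$?
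\end{prob}

We know of no earlier answer to either question. Our first result answers both in the positive.

\begin{theorem}\label{thm:mad}
There is a mad family of projections of cardinality $\cont$ which is closed in $\Proj$. The product of any two distinct members is a Hilbert--Schmidt operator.
\end{theorem}

A closed set is coded by a real, so this family belongs to $\mathbf{L}(\mathbb{R})$ and is maximal there. In particular, Solovay's model has mad families of projections.

A mad family on $\omega$ is \emph{completely separable} if every set that is not almost covered by finitely many of its members contains a member. Shelah proved in \cite{Sh11} that such families exist if $\cont < \aleph_\omega$, and it is a well-known problem whether they exist in $\mathsf{ZFC}$. Yung constructed their analogue for countable vector spaces in \cite{Y25}, by transfinite recursion. For an almost orthogonal family $\A$, call a projection $q \in \Q$ \emph{$\A$-large} if
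\[
\Big\| q\Big(1 - \sum_{P \in F}\pi(P)\Big)\Big\| = 1 \quad\text{for every finite } F \subseteq \A.
\]
For diagonal projections this is the usual condition of not being almost covered. We say that $\A$ is \emph{completely separable} if every $\A$-large projection dominates a member of $\pi[\A]$.

\begin{theorem}\label{thm:cs}
The family $\A$ in Theorem \ref{thm:mad} can be chosen with the following property. If $\varphi$ is a state of $\Q$ that vanishes on $\pi[\A]$, and $B \subseteq \Q$ is countable, then there are $\cont$ many $p \in \pi[\A]$ such that
\[
pbp = \varphi(b)p \quad\text{for all } b \in B.
\]
In particular, $\A$ is completely separable.
\end{theorem}

This has an application to maximal abelian self-adjoint subalgebras (masas) of $\Q$. Anderson \cite{A79} used $\mathsf{CH}$ to construct a masa which is generated by projections and does not lift to a masa of $B(H)$. Shelah--Stepr\=ans \cite{SS11} gave constructions of masas from almost disjoint families with strong separability properties, and Koszmider \cite{K25} has obtained non-liftable masas generated by projections in $\mathsf{ZFC}$. We show that there is a definable one. Call $\M \subseteq \Q$ \emph{Borel} if the contractions $S$ with $\pi(S) \in \M$ form a Borel set in the strong operator topology.

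\begin{theorem}\label{thm:masa}
There is a Borel masa of $\Q$ which is generated by projections and is not the image of any abelian C*-subalgebra of $B(H)$.
\end{theorem}

The construction also gives a definable substitute for Zorn's lemma in general. Call $\X \subseteq \Proj$ \emph{hereditary} if $P \in \X$ whenever $P \in \Proj$ and $\pi(P) \leq \pi(Q)$ for some $Q \in \X$.

\begin{theorem}\label{thm:zorn}
Every analytic hereditary set $\X \subseteq \Proj$ contains a family which is closed in $\Proj$ and is maximal among the almost orthogonal subfamilies of $\X$.
\end{theorem}

For example, the projections almost orthogonal to all members of a countable family form a Borel hereditary set. Hence every countably infinite almost orthogonal family extends to a Borel mad family of projections.

The closest precedents for Theorem \ref{thm:mad} are the Borel maximal eventually different family of Horowitz--Shelah \cite{HS24}, and Zamora-Avil\'es' analytic Hausdorff gap in the projections of $\Q$ \cite{Z14}. Our methods come from Banach space theory. The essential input is the theorem of Odell--Schlumprecht \cite{OS94} that the sphere of $\ell^2$ contains a sequence of nearly orthogonal asymptotic sets. We use the coding of Maurey--Rosenthal \cite{MR77}, in which each vector of a sequence records its predecessors, together with averages modelled on the rapidly increasing sequences of Gowers--Maurey \cite{GM93}. The reduction to finitely many branches in Lemma \ref{lem:extension} follows a familiar pattern from the James tree space \cite{J74}. What we add is a recursive pruning of the tree of coded sequences, which makes its branches almost orthogonal and leaves enough of them for maximality.

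The sections are arranged as follows.
\begin{enumerate}
\item[(\S\ref{sec:setup})] We fix notation and put the Odell--Schlumprecht theorem in the form we need.
\item[(\S\ref{sec:families})] We define the pruned tree and show that its branches give a closed almost orthogonal family.
\item[(\S\ref{sec:mad})] We prove an extension lemma, and deduce Theorems \ref{thm:mad}, \ref{thm:cs} and \ref{thm:zorn}.
\item[(\S\ref{sec:masa})] We compute the commutant of the family and prove Theorem \ref{thm:masa}.
\item[(\S\ref{sec:end})] We list some open problems.
\end{enumerate}

\section{Hilbert space and block sequences}\label{sec:setup}

\subsection{Setup and notations}
A \emph{block vector} is a finitely supported unit vector $u \in H$. We write $\min u$ and $\max u$ for the least and greatest elements of its support, and $u < v$ if $\max u < \min v$. A \emph{block sequence} is a finite or infinite $<$-increasing sequence of block vectors. It is therefore orthonormal.

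\begin{notation}
Let $z = (z_0,z_1,\dots)$ be a block sequence.
\begin{enumerate}
\item $\lh(z)$ is its length, $r_k(z) := (z_l)_{l<k}$ and $z/k := (z_l)_{l \geq k}$. The last sequence is empty if $k \geq \lh(z)$.
\item $s \sqsubseteq z$ means that $s$ is an initial segment of $z$.
\item If $z$ is finite, then $\max z := \max z_{\lh(z)-1}$, with $\max\emptyset := -1$.
\item $P_z$ is the projection onto the closed span of $z$, and $p_z := \pi(P_z)$.
\end{enumerate}
For $u \in H$, the vector $|u|$ is the coordinatewise absolute value. The Hilbert--Schmidt norm is $\|\cdot\|_2$. We identify states of $\Q$ with states of $B(H)$ that vanish on the compact operators.
\end{notation}

For each finite non-empty $a \subseteq \omega$, the block vectors with support exactly $a$ form a totally bounded set. Taking a finite net in each of these sets, we obtain a set $D$ of block vectors such that:
\begin{enumerate}[label=(D\arabic*)]
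\item For every $N$, only finitely many $u \in D$ have $\max u \leq N$.
\item For every block vector $z$, some $u \in D$ has the same support as $z$ and satisfies $\|u - z\| < 2^{-\max z}$.
\end{enumerate}
We also fix the integers
\[
L_0 := 64, \qquad L_{k+1} := L_k^6.
\]

\subsection{Asymptotic sets}
We use two published results. The first is the case $p = 2$ of the main construction in \cite[\S3]{OS94}. The sets constructed there are invariant under changes of signs of coordinates, which accounts for the absolute values in (2).

\begin{theorem}[Odell--Schlumprecht \cite{OS94}]\label{thm:OS}
There are reals $\varepsilon_n \downarrow 0$ and subsets $A_n$ of the unit sphere of real $\ell^2$ such that:
\begin{enumerate}
\item For every $n$, every infinite real block sequence and every $\theta > 0$, some unit vector in the linear span of the sequence is at distance less than $\theta$ from $A_n$.
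\item If $m < n$, $a \in A_m$ and $b \in A_n$, then $\ip{|a|}{|b|} \leq \varepsilon_m$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Glimm; see {\cite[Lemma II.5.1]{D96}}]\label{lem:glimm}
Let $\varphi$ be a state of $\Q$ and let $\F \subseteq B(H)$ be finite. There is a weakly null sequence of unit vectors $\xi_i$ such that $\ip{S\xi_i}{\xi_i} \to \varphi(S)$ for all $S \in \F$.
\end{lemma}

Together they give nearly orthogonal sets of vectors, each of which approximates every state of $\Q$.

\begin{lemma}\label{lem:classes}
There are pairwise disjoint sets $C_n \subseteq D$ such that:
\begin{enumerate}
\item If $m < n$, $u \in C_m$ and $v \in C_n$, then $|\ip{u}{v}| \leq L_m^{-2}$.
\item Let $\varphi$ be a state of $\Q$, let $\F \subseteq B(H)$ be finite, and let $\eta > 0$ and $n,N < \omega$. Then there is some $u \in C_n$ with $\min u > N$ such that $|\ip{Su}{u} - \varphi(S)| < \eta$ for all $S \in \F$.
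\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a subsequence in Theorem \ref{thm:OS}, assume that $\varepsilon_n \leq L_n^{-2}/3$. Let
\[
C_n := \{u \in D : \|\,|u| - |a|\,\| < L_n^{-2}/3 \text{ for some } a \in A_n\}.
\]
If $m < n$, and $a,b$ witness that $u \in C_m$ and $v \in C_n$, then
\[
|\ip{u}{v}| \leq \ip{|u|}{|v|} \leq \ip{|a|}{|b|} + L_m^{-2}/3 + L_n^{-2}/3 \leq L_m^{-2}.
\]
This proves (1), and also that the sets are disjoint.

For (2), we may subtract scalars and rescale, so that $\varphi(S) = 0$ and $\|S\| \leq 1$ for all $S \in \F$. Let $\theta := \min\{\eta/3, L_n^{-2}/6\}$, and increase $N$ so that $2^{-N} < \theta$. The sequence given by Lemma \ref{lem:glimm} is weakly null, so it has a subsequence whose distance from some block sequence $(z_i)$ tends to $0$. Then $\ip{Sz_i}{z_i} \to 0$ for $S \in \F$. As $(z_i)$ is weakly null too, we may thin it out so that $\min z_0 > N$ and
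\[
\sum_{i,j} |\ip{Sz_i}{z_j}| < \theta \quad\text{for all } S \in \F.
\]
Apply Theorem \ref{thm:OS}(1) to $(|z_i|)$. We obtain $a \in A_n$ and finitely many reals $\lambda_i$ with $\sum_i \lambda_i^2 = 1$ and $\|\sum_i \lambda_i|z_i| - a\| < \theta$. The block vector $y := \sum_i \lambda_i z_i$ satisfies $\|\,|y| - |a|\,\| < \theta$ and $|\ip{Sy}{y}| < \theta$ for $S \in \F$. By (D2), choose $u \in D$ with the same support as $y$ and $\|u - y\| < \theta$. Then $\|\,|u| - |a|\,\| < 2\theta$, so $u \in C_n$, and $|\ip{Su}{u}| < 3\theta \leq \eta$ for $S \in \F$.
\end{proof}

We call the elements of $\bigcup_n C_n$ \emph{atoms}. The \emph{class} $c(u)$ of an atom $u$ is the unique $n$ with $u \in C_n$.

\section{Almost orthogonal families of projections}\label{sec:families}

\subsection{Special sequences}
Let $\Seq$ be the set of finite block sequences whose terms all have the form $r^{-1/2}(u_1 + \dots + u_r)$, with $u_1 < \dots < u_r$ in $D$. By (D1),
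\begin{equation}\label{eq:finite}
\{s \in \Seq : \max s \leq N\} \text{ is finite for every } N.
\end{equation}
Fix pairwise disjoint infinite sets $I_{s,n} \subseteq \omega$, for $s \in \Seq$ and $n < \omega$, such that $\min I_{s,n} \geq \lh(s)$. The index $n$ is only needed for Theorem \ref{thm:zorn}.

\begin{definition}
Let $s \in \Seq$ have length $k$. An \emph{$(s,n)$-average} is a vector
\[
w = L_k^{-1/2}(u_1 + \dots + u_{L_k}),
\]
where $u_1 < \dots < u_{L_k}$ are atoms with classes in $I_{s,n}$, $\min u_1 > \max s$, and $c(u_i) > \max u_{i-1}$ for all $i > 1$. An \emph{$s$-average} is an $(s,n)$-average for some $n$. A block sequence $z$ is \emph{special} if $z_k$ is an $r_k(z)$-average for every $k < \lh(z)$.
\end{definition}

By Lemma \ref{lem:classes}(2), $(s,n)$-averages exist for all $s$ and $n$.

\begin{lemma}\label{lem:averages}
Let $w$ be an $(s,n)$-average and let $v$ be a $(t,m)$-average. If $(s,n) \neq (t,m)$ and $k := \lh(s) \leq \lh(t)$, then $|\ip{w}{v}| \leq 2L_k^{-1/2}$.
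\end{lemma}

\begin{proof}
Let $l := \lh(t)$, and write $w = L_k^{-1/2}\sum_i u_i$ and $v = L_l^{-1/2}\sum_j a_j$ as in the definition. Since $v$ comes after a block sequence of length $l$, we have $\min v \geq l$. Thus $\ip{u_i}{v} = 0$ whenever $\max u_i < l$. For the first $i$ with $\max u_i \geq l$, if there is one, we use the bound $|\ip{u_i}{v}| \leq 1$.

For every later $i$ we have $c(u_i) > \max u_{i-1} \geq l$. Each $c(a_j)$ is at least $l$ as well, and it differs from $c(u_i)$ because $I_{s,n} \cap I_{t,m} = \emptyset$. By Lemma \ref{lem:classes}(1),
\[
|\ip{u_i}{v}| \leq L_l^{1/2}L_l^{-2} \leq L_k^{-1}.
\]
Therefore $\sum_i |\ip{u_i}{v}| \leq 2$.
\end{proof}

Since $2L_k^{-1/2} < 1$, an $s$-average is an $(s,n)$-average for exactly one $n$. So every infinite special sequence $x$ has a \emph{label} $\alpha_x \in \omega^\omega$, determined by the condition that $x_k$ is an $(r_k(x),\alpha_x(k))$-average for all $k$.

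\subsection{Pruning a tree of special sequences}
Lemma \ref{lem:averages} compares single terms of two special sequences. A term of one may still lie in the span of many terms of the other. The next definition discards the sequences for which this causes trouble.

\begin{definition}\label{def:tree}
Let $R$ be a non-empty set of finite special sequences, closed under initial segments. We define $T = T(R) \subseteq R$ as follows. The empty sequence is in $T$. If $s^\frown w \in R$ and $k = \lh(s)$, then $s^\frown w \in T$ iff $s \in T$ and
\begin{equation}\label{eq:test}
\|P_{(t^\frown v)/k}\,w\| \leq 7L_k^{-1/2}
\end{equation}
for every $t \in T$ with $s \not\sqsubseteq t$ and $\max t < \max w$, and every $t$-average $v$.
\end{definition}

This is a recursion on $\max w$, since $\max s$ and $\max t$ are smaller than $\max w$, and $t^\frown v$ is not required to be in $T$. The set $T$ is a tree, and $[T]$ denotes the set of its infinite branches, with the product of the discrete topologies. The tree $R$ remains arbitrary until \S\ref{subsec:main}.

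\begin{lemma}\label{lem:orthogonality}
\hfill
\begin{enumerate}
\item If $s^\frown w \in T$, $k = \lh(s)$, $z \in T \cup [T]$ and $s \not\sqsubseteq z$, then $\|P_{z/k}w\| \leq 7L_k^{-1/2}$.
\item If $y,z \in T \cup [T]$ have length at least $k$ and $r_k(y) \neq r_k(z)$, then
\[
\|P_{y/k}P_{z/k}\|_2 \leq 14L_k^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t$ be the longest initial segment of $z$ with $\max t < \max w$. Then $t \in T$ and $s \not\sqsubseteq t$. If $t = z$, apply \eqref{eq:test} with any $t$-average $v$. Otherwise, let $v$ be the term of $z$ that follows $t$. Since $\max v \geq \max w$, all later terms of $z$ are orthogonal to $w$. Hence $P_{z/k}w = P_{(t^\frown v)/k}w$, and \eqref{eq:test} applies again.

(2) We have $r_l(y) \not\sqsubseteq z$ for $k \leq l < \lh(y)$, and symmetrically. Splitting the sum according to whether $l \leq m$, we obtain from (1) that
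\begin{align*}
\|P_{y/k}P_{z/k}\|_2^2 = \sum_{l,m \geq k} |\ip{y_l}{z_m}|^2
&\leq \sum_{l \geq k}\|P_{z/l}\,y_l\|^2 + \sum_{m \geq k}\|P_{y/m}\,z_m\|^2 \\
&\leq 98\sum_{l \geq k}L_l^{-1} \leq 196L_k^{-1}. \qedhere
\end{align*}
\end{proof}

Let $\A_T := \{P_x : x \in [T]\}$. For finite $F \subseteq [T]$, write $p_F := \sum_{x \in F}p_x$.

\begin{proposition}\label{prop:family}
\hfill
\begin{enumerate}
\item If $x,y \in [T]$ are distinct, then $P_xP_y$ is Hilbert--Schmidt. In particular, $P_x \neq P_y$, and $\A_T$ is almost orthogonal.
\item $\A_T$ is closed in $\Proj$.
\item $p_F \neq 1$ for every finite $F \subseteq [T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $k$ with $r_k(x) \neq r_k(y)$. Then $P_xP_y - P_{x/k}P_{y/k}$ has finite rank, so Lemma \ref{lem:orthogonality}(2) applies.

(2) The value of $P_x$ at the $i$-th basis vector depends only on $r_{i+1}(x)$, so $x \mapsto P_x$ is continuous. Suppose that $x^n \in [T]$ and $P_{x^n} \to Q \in \Proj$. We try to pass successively to subsequences on which $x^n_0$, then $x^n_1$, and so on, are constant. If this is always possible, then a diagonal subsequence converges to some $x \in [T]$, and $Q = P_x$. Otherwise, for some $k$ there is a subsequence along which the vectors $x^n_k$ are pairwise distinct. Along it, $\max x^n_k \to \infty$ by \eqref{eq:finite}, so $P_{x^n/(k+1)} \to 0$ strongly. Then $Q$ is a strong limit of projections of rank $k+1$. It therefore has finite rank, a contradiction.

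(3) The $l$-th term of a special sequence has a support of size at least $L_l$. Hence only $o(N)$ of its terms have supports meeting $\{0,\dots,N-1\}$. The vectors supported in this interval and annihilated by all $P_x$, $x \in F$, thus form a space of dimension $N - o(N)$. So these projections have an infinite-dimensional common kernel.
\end{proof}

\section{Constructions of mad families of projections}\label{sec:mad}

\subsection{The extension lemma}
We first show that a single vector cannot be correlated with too many separate parts of $T$.

\begin{lemma}\label{lem:antichain}
Let $k < \omega$ and $L := L_k$. Let $t^1,\dots,t^r \in T$ be pairwise incomparable and of length greater than $k$, and let $t^j \sqsubseteq z^j \in T$. Suppose that a block vector $u$ satisfies $\min u > \max t^j$ and $\|P_{z^j}u\| > 1/L$ for all $j$. Then $r < 2L^2$.
\end{lemma}

\begin{proof}
Let $E_j := P_{z^j/\lh(t^j)}$, so that $E_ju = P_{z^j}u$. If $i \neq j$ and $m := \min\{\lh(t^i),\lh(t^j)\}$, then $m > k$ and $r_m(z^i) \neq r_m(z^j)$. By Lemma \ref{lem:orthogonality}(2),
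\[
\|E_iE_j\| \leq 14L_{k+1}^{-1/2} = 14L^{-3} \leq \tfrac12L^{-2}.
\]
Define $V : H \to H^r$ by $V\xi := (E_j\xi)_j$. Then $VV^*$ is the operator matrix $(E_iE_j)_{i,j}$, whose norm is at most $\max_i\sum_j\|E_iE_j\|$ by the Schur test. Therefore
\[
rL^{-2} < \|Vu\|^2 \leq \|VV^*\| \leq 1 + \tfrac12rL^{-2}. \qedhere
\]
\end{proof}

Let $\Sigma_T$ be the set of states $\varphi$ of $\Q$ such that $\varphi(p_x) = 0$ for all $x \in [T]$. The next lemma is the main step. It says that every such state can be approximated by averages that pass the test in Definition \ref{def:tree}.

\begin{lemma}\label{lem:extension}
Let $\varphi \in \Sigma_T$, and let $s$ be a special sequence of finite length $k$. Let $\F \subseteq B(H)$ be finite, and let $\eta > 0$ and $n,N < \omega$. Then there is an $(s,n)$-average $w$ with $\min w > N$ such that:
\begin{enumerate}
\item $|\ip{Sw}{w} - \varphi(S)| < \eta$ for all $S \in \F$.
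\item \eqref{eq:test} holds for every $t \in T$ with $s \not\sqsubseteq t$ and every $t$-average $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L := L_k$. Since $I_{s,n}$ is infinite, Lemma \ref{lem:classes}(2) provides an ultrafilter $\U$ on the set of atoms with class in $I_{s,n}$, along which
\[
c(u) \to \infty, \qquad \min u \to \infty, \qquad \ip{Su}{u} \to \varphi(S) \text{ for every } S \in B(H).
\]
In particular, $u \to 0$ weakly along $\U$, and $\|P_bu\|^2 \to \varphi(P_b) = 0$ for every $b \in T \cup [T]$. For $t \in T$ with $\lh(t) > k$, let
\[
G_t := \{u : \|P_zu\| > 1/L \text{ for some } z \in T \text{ with } t \sqsubseteq z\}.
\]
Call such a node $t$ \emph{heavy} if $G_t \in \U$, and \emph{light} otherwise.

\begin{claim}\label{claim:heavy}
For $\U$-almost all $u$, every heavy node $t$ satisfies $\|P_tu\| \leq 1/L$.
\end{claim}

\begin{proof}
If $t^1,\dots,t^r$ are heavy, then some $u \in \bigcap_j G_{t^j}$ has $\min u > \max t^j$ for all $j$. By Lemma \ref{lem:antichain}, every antichain of heavy nodes thus has fewer than $2L^2$ elements. Let $t^1,\dots,t^r$ be one of the largest possible size. Every heavy node is comparable with some $t^j$. The heavy nodes comparable with a given $t^j$ form a chain, since two incomparable ones would both extend $t^j$ and could replace it in the antichain. Let $b^j \in T \cup [T]$ be the union of this chain. Every heavy $t$ satisfies $P_t \leq P_{b^j}$ for some $j$, and $\|P_{b^j}u\| \to 0$ along $\U$ for each of the finitely many $j$.
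\end{proof}

We choose atoms $u_1,\dots,u_L$ with classes in $I_{s,n}$, one after another, so that:
\begin{enumerate}[label=(\roman*)]
\item $\min u_1 > \max\{N,\max s\}$, and if $i > 1$ then $\min u_i$ and $c(u_i)$ both exceed $\max u_{i-1}$.
\item $\|P_tu_i\| \leq 1/L$ for every heavy $t$.
\item If $i > 1$, then $u_i \notin G_t$ for every light $t$ with $\max t \leq \max u_{i-1}$.
\item For $S \in \F$, we have $|\ip{Su_i}{u_i} - \varphi(S)| < \eta/L$, and $|\ip{Su_i}{u_j}|$ and $|\ip{Su_j}{u_i}|$ are less than $\eta/L$ for all $j < i$.
\end{enumerate}
Once the earlier atoms are fixed, each requirement holds for $\U$-almost all $u_i$. For (ii) this is Claim \ref{claim:heavy}, and (iii) involves only finitely many nodes by \eqref{eq:finite}. Let $w := L^{-1/2}\sum_i u_i$. It is an $(s,n)$-average with $\min w > N$ by (i), and (1) follows from (iv).

To prove (2), fix $t$ and $v$, and let $z := t^\frown v$ and $m := \lh(t)$. If $m < k$ then $P_{z/k} = 0$, so assume that $m \geq k$. For $k \leq l \leq m$, the vector $z_l$ is an $r_l(t)$-average and $r_l(t) \neq s$. By Lemma \ref{lem:averages},
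\begin{equation}\label{eq:single}
|\ip{w}{z_l}| \leq 2L^{-1/2} \qquad (k \leq l \leq m).
\end{equation}
Let $h$ be the largest integer in $[k,m]$ such that either $h = k$ or $r_h(t)$ is heavy. Let $E_0$ be the projection onto the span of $\{z_l : k \leq l < h\}$, and let $E_1$ be the projection onto the span of $\{z_l : h < l < m\}$.

\begin{claim}\label{claim:estimates}
$\|E_0w\| \leq L^{-1/2}$ and $\|E_1w\| \leq 2L^{-1/2}$.
\end{claim}

\begin{proof}
If $h = k$ then $E_0 = 0$. Otherwise $r_h(t)$ is heavy and $E_0 \leq P_{r_h(t)}$, so $\sum_i\|E_0u_i\| \leq 1$ by (ii).

If $h = m$ then $E_1 = 0$. Otherwise $t' := r_{h+1}(t)$ is light, and the range of $E_1$ is supported above $\max t'$. Thus $E_1u_i = 0$ whenever $\max u_i \leq \max t'$. For the first $i$ with $\max u_i > \max t'$, if there is one, we use the bound $\|E_1u_i\| \leq 1$. For every later $i$, (iii) gives $u_i \notin G_{t'}$. As $t' \sqsubseteq t \in T$, this implies that $\|E_1u_i\| \leq \|P_tu_i\| \leq 1/L$. Hence $\sum_i\|E_1u_i\| \leq 2$.
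\end{proof}

By \eqref{eq:single} and Claim \ref{claim:estimates},
\[
\|P_{z/k}w\| \leq \|E_0w\| + |\ip{w}{z_h}| + \|E_1w\| + |\ip{w}{z_m}| \leq 7L^{-1/2}. \qedhere
\]
\end{proof}

We also need a supply of states in $\Sigma_T$. For $a \in \Q$, let
\[
d(a) := \inf\{\|a(1 - p_F)\| : F \subseteq [T] \text{ finite}\}.
\]

\begin{lemma}\label{lem:states}
For every $a \in \Q$, there is some $\varphi \in \Sigma_T$ with $\varphi(a^*a) = d(a)^2$.
\end{lemma}

\begin{proof}
For finite $F \subseteq [T]$, the corner $(1-p_F)\Q(1-p_F)$ is non-zero by Proposition \ref{prop:family}(3). Take a state of this corner that attains the norm of $(1-p_F)a^*a(1-p_F)$, and compose it with the compression to the corner. This gives a state $\varphi_F$ of $\Q$ with $\varphi_F(p_F) = 0$ and $\varphi_F(a^*a) = \|a(1-p_F)\|^2$. These numbers decrease to $d(a)^2$ as $F$ grows, so any weak* cluster point of the net $(\varphi_F)$ is as required.
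\end{proof}

\subsection{Proofs of Theorems \ref{thm:mad} and \ref{thm:cs}}\label{subsec:main}
Let $R$ be the tree of all finite special sequences, and let $T := T(R)$ and $\A := \A_T$.

\begin{proof}[Proof of Theorem \ref{thm:cs}]
Let $\varphi \in \Sigma_T$, and let $B = \{b_m : m < \omega\}$. Choose $S_m \in B(H)$ with $\pi(S_m) = b_m - \varphi(b_m)1$, so that $\varphi(S_m) = 0$. We construct $x \in [T]$ such that
\begin{equation}\label{eq:matrix}
|\ip{S_mx_k}{x_j}| < 2^{-k} \quad\text{and}\quad |\ip{S_mx_j}{x_k}| < 2^{-k} \qquad (j,m \leq k).
\end{equation}
Suppose that $s = (x_0,\dots,x_{k-1}) \in T$ has been chosen. If $N$ is large enough, then every block vector $x_k$ with $\min x_k > N$ satisfies \eqref{eq:matrix} for $j < k$. Apply Lemma \ref{lem:extension} with such an $N$, with $\F = \{S_0,\dots,S_k\}$, $\eta = 2^{-k}$ and $n = 0$, and let $x_k$ be the resulting average. Then $s^\frown x_k \in T$, and \eqref{eq:matrix} holds for $j = k$ as well.

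By \eqref{eq:matrix}, each $P_xS_mP_x$ is Hilbert--Schmidt, so $p_xb_mp_x = \varphi(b_m)p_x$. Since $N$ can be arbitrarily large, there are infinitely many choices of $x_k$ at every step. We therefore obtain $\cont$ many such branches, and their projections $p_x$ are distinct by Proposition \ref{prop:family}(1).

Now let $q$ be $\A$-large, that is, $d(q) = 1$. By Lemma \ref{lem:states}, some $\varphi \in \Sigma_T$ has $\varphi(q) = 1$. Hence $p_xqp_x = p_x$ for $\cont$ many $x \in [T]$, and this equation means that $p_x \leq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mad}]
By Proposition \ref{prop:family}, $\A$ is closed, products of distinct members are Hilbert--Schmidt, and $1$ is $\A$-large. The previous proof then shows that $|\A| = \cont$. If some $Q \in \Proj$ were almost orthogonal to every member of $\A$, then $\pi(Q)$ would be $\A$-large. It would therefore dominate some $p_x$, which is absurd as $p_x \neq 0$ and $p_x\pi(Q) = 0$.
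\end{proof}

\subsection{Proof of Theorem \ref{thm:zorn}}
Here the label of a branch is used to carry a witness for membership in $\X$.

\begin{proof}[Proof of Theorem \ref{thm:zorn}]
We may assume that $\X \neq \emptyset$. Let $f : \omega^\omega \to \X$ be a continuous surjection. Let $X$ be the set of infinite special sequences $x$ such that
\[
\|(1 - f(\alpha_x))x_k\| \leq 2^{-k} \quad\text{for all } k.
\]
Since $x \mapsto \alpha_x$ is continuous, $X$ is closed. Let $R$ consist of the empty sequence and the finite initial segments of members of $X$, and let $T := T(R)$. Then $[T] \subseteq X$. For $x \in X$ the operator $(1 - f(\alpha_x))P_x$ is Hilbert--Schmidt, so $p_x \leq \pi(f(\alpha_x))$. As $\X$ is hereditary, $\A_T \subseteq \X$. The family $\A_T$ is closed and almost orthogonal by Proposition \ref{prop:family}.

Suppose that $Q = f(\alpha)$ is almost orthogonal to every member of $\A_T$. Let $\varphi$ be a state of $\Q$ with $\varphi(Q) = 1$, so that $\varphi \in \Sigma_T$. Define a special sequence $x$ recursively, taking $x_k$ from Lemma \ref{lem:extension} with $s = r_k(x)$, $n = \alpha(k)$, $\F = \{1 - Q\}$, $\eta = 4^{-k}$ and $N = 0$. Then $\alpha_x = \alpha$ and $\|(1-Q)x_k\| \leq 2^{-k}$ for all $k$, so $x \in X$. Every $r_k(x)$ is thus in $R$, and by induction and Lemma \ref{lem:extension}(2) it is in $T$. Hence $P_x \in \A_T$ and $p_x \leq \pi(Q)$, a contradiction.
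\end{proof}

\section{Masas of the Calkin algebra}\label{sec:masa}

In this section, $T$ is the tree of \S\ref{subsec:main}. We first show that the commutant of $\{p_x : x \in [T]\}$ is as small as it can be: it is the unitisation of the $c_0$-sum of the corners $p_x\Q p_x$.

\begin{proposition}\label{prop:commutant}
If $a \in \Q$ commutes with $p_x$ for all $x \in [T]$, then $d(a - \lambda) = 0$ for some $\lambda \in \mathbb{C}$. Consequently,
\[
a = \lambda + \sum_{x \in [T]}(a - \lambda)p_x,
\]
where the net of finite partial sums converges in norm.
\end{proposition}

\begin{proof}
The real and imaginary parts of $a$ also commute with each $p_x$, so we may assume that $a$ is self-adjoint. Let $\varphi \in \Sigma_T$. By Theorem \ref{thm:cs}, there is some $x$ with $p_xap_x = \varphi(a)p_x$ and $p_xa^2p_x = \varphi(a^2)p_x$. As $a$ commutes with $p_x$, it follows that
\[
\varphi(a^2) = \varphi(a)^2.
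\]
The set $\Sigma_T$ is non-empty and convex. Applying this identity to two states $\varphi,\psi \in \Sigma_T$ and to their midpoint gives $(\varphi(a) - \psi(a))^2 = 0$. So $\varphi(a)$ has a constant value $\lambda$ on $\Sigma_T$, and $\varphi((a-\lambda)^2) = 0$ for all $\varphi \in \Sigma_T$. By Lemma \ref{lem:states}, $d(a - \lambda) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:masa}]
For $x \in [T]$ and $\mu \in \ell^\infty$, let $\Delta(x,\mu)$ be the operator $\xi \mapsto \sum_k\mu_k\ip{\xi}{x_k}x_k$, and let
\[
\M_x := \{\pi(\Delta(x,\mu)) : \mu \in \ell^\infty\}.
\]
Johnson--Parrott \cite{JP72} proved that the operators diagonal in an orthonormal basis map onto a masa of the Calkin algebra. Applied to the range of $P_x$, this says that $\M_x$ is a masa of $p_x\Q p_x$. Let $\M$ be the C*-algebra generated by $1$ and all the $\M_x$. It is abelian because the $p_x$ are pairwise orthogonal, and it is generated by projections.

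\underline{Maximality:} Let $a$ commute with $\M$, and take $\lambda$ from Proposition \ref{prop:commutant}. Each $(a-\lambda)p_x$ lies in $p_x\Q p_x$ and commutes with $\M_x$, so it belongs to $\M_x$. Hence $a \in \M$.

\underline{Definability:} On norm-bounded sets with the strong topology, multiplication is continuous. The function $S \mapsto \|\pi(S)\|$ is Borel, being the infimum over $N$ of the norm of $S$ on the vectors supported above $N$. The map $\Delta$ is continuous when $\mu$ ranges over a ball of $\ell^\infty$ with the product topology. Now $\pi(S) \in \M$ iff for every $n \geq 1$ there are $\lambda \in \mathbb{C}$ and finitely many pairs $(x^i,\mu^i)$ such that
\[
\Big\|\pi\Big(S - \lambda - \sum_i\Delta(x^i,\mu^i)\Big)\Big\| < 1/n.
\]
This is an analytic condition on the contraction $S$. By maximality, $\pi(S) \in \M$ is also equivalent to the condition that $S\Delta(x,\mu) - \Delta(x,\mu)S$ is compact for all $x$ and $\mu$, which is coanalytic. By Suslin's theorem, $\M$ is Borel.

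\underline{No lifting:} Suppose that $\M$ is the image of an abelian C*-subalgebra of $B(H)$, and let $\mathcal{N}$ be the abelian von Neumann algebra that this subalgebra generates. Then $\pi[\mathcal{N}] = \M$ by maximality. Fix distinct branches $x^n$, $n < \omega$. Taking spectral projections of self-adjoint lifts, we find projections $E_n \in \mathcal{N}$ with $\pi(E_n) = p_{x^n}$. Replacing $E_n$ by $E_n\prod_{m<n}(1 - E_m)$, we may assume that they are pairwise orthogonal. The strong sum $E := \sum_nE_{2n}$ is in $\mathcal{N}$, and $\pi(E)p_{x^n}$ equals $p_{x^n}$ for even $n$ and $0$ for odd $n$. But Proposition \ref{prop:commutant} gives a scalar $\lambda$ with $\|(\pi(E) - \lambda)p_{x^n}\| \to 0$. Then $\lambda = 1$ and $\lambda = 0$, a contradiction.
\end{proof}

\section{Further remarks and open problems}\label{sec:end}

The construction uses two features of Hilbert space that $\mathcal{P}(\omega)$ lacks. Averaging reduces the correlation of a new vector with the other parts of the tree (Claim \ref{claim:estimates}), and distortion reserves for each node its own vectors in every subspace (Lemma \ref{lem:averages}). In particular, Theorem \ref{thm:cs} does not decide whether there is a completely separable mad family on $\omega$.

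Theorem \ref{thm:zorn} extends countable almost orthogonal families to Borel maximal ones. It does not directly do so for analytic families, since the set of projections almost orthogonal to such a family is in general only known to be coanalytic.

\begin{prob}
Does every infinite analytic almost orthogonal family extend to an analytic mad family of projections?
\end{prob}

The products in Theorem \ref{thm:mad} are Hilbert--Schmidt, but the estimates give no exact orthogonality.

\begin{prob}
Is there an analytic mad family of projections in which the product of any two distinct members has finite rank?
\end{prob}

\end{document}
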